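# The logic of Gödel's Dialectica interpretation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that intuitionistic propositional calculus is complete for the Dialectica interpretation of arithmetic in Gödel's intensional system T. A single substitution of $\Sigma_2$ sentences turns every unprovable formula into a sentence that no term of T interprets, even if only truth in the hereditarily recursive operations is required. Intensionality is essential to this statement: with weakly extensional functionals, all $\Sigma_2$ sentences obey a nonintuitionistic law.

## 1 Introduction

An interpretation of constructive reasoning validates Heyting's propositional calculus **Int**, and one wants to know whether it validates anything more. For Kleene's realizability it does, as Rose [11] showed; see Plisko's survey [10]. Medvedev's logic of finite problems also exceeds **Int**, and has recently been proven undecidable [1, 9].

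Gödel's Dialectica interpretation [4] is usually put in the same company. At the predicate level this is justified, because it validates Markov's principle and a form of independence of premise. To our knowledge, its propositional logic has not been determined. There were reasons to expect incompleteness here too: the standard counterexamples for realizability combine Markov's principle with Church's thesis, and the Dialectica interpretation likewise combines that principle with constructive witnesses.

We show that the propositional logic of the interpretation is exactly **Int**.

The closest earlier results concern provability. De Jongh [2] proved that the propositional logic of Heyting arithmetic HA is **Int**. Smoryński [12] extended this to HA with Markov's principle, and Goodman's conservation theorem [5] extends it to finite-type arithmetic with choice. Our theorem covers choice, Markov's principle and independence of universal premises together, in all finite types. It also goes beyond provability, since it excludes witnessing terms that are correct without being provably so. Läuchli's completeness theorem [8] concerns a different kind of witness, defined by invariance under permutations.

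The method comes from Japaridze's completeness proof for interactive Turing reduction [6], which he extended to the other connectives in [7]. He flattens an unprovable formula into a standard sequent and sets against it a counterstrategy that moves with fresh constants. The atoms receive their meanings from the record of the play, and diagonalization merges the plays against all machines into one counterinterpretation. We follow this plan, with terms of T in place of machines.

Two things are different. Japaridze's counterstrategy may remain silent, and the truth of its answers is decided after the play. Ours must define total functionals, and the refutations it hands over are numbers that the adversary can check at once.

An example shows the resulting difficulty. Suppose the counterstrategy is responsible for $\neg P\to R$. Given an alleged refutation procedure $g$ for $P$, it must supply a witness for $R$. If that witness is later refuted, it owes an input on which $g$ fails. It can find one by pretending for a while that $P$ holds, and running $g$ on a fresh witness for $P$. But while $g$ runs, it may demand payment of another such debt, which requires pretending something incompatible with $P$.

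The remedy is to pay debts in the right order. The relation "running $g$ may lead to a question about $g'$" is well-founded in T, so a right order exists, and the counterstrategy finds it by trial and error. Its movement through a Kripke model recalls Solovay's function [13], except that it also moves back down.

We work with intensional equality of functionals, as Gödel did. Section 6 shows that our theorem, as stated, fails for the weakly extensional variant of T. Whether that variant becomes complete when more complex sentences are substituted is left open.

We assume Kripke completeness of **Int**, elementary recursion theory, and the soundness theorem quoted in Section 2. No knowledge of computability logic is needed.

## 2 The Dialectica interpretation

### 2.1 Functionals

Types are generated from $0$ by $\to$. Terms of T are built by application from variables, the constants $0$ and $\mathsf{Suc}$, and constants $\mathsf K,\mathsf S,\mathsf R,\mathsf E$ of all suitable types. Their **defining equations** are

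$$\mathsf Kab=a,\qquad \mathsf Sabc=ac(bc),\qquad \mathsf Rab0=a,\qquad \mathsf Rab(\mathsf{Suc}\,n)=bn(\mathsf Rabn),$$

and $\mathsf Eab$ is $0$ if $a=b$ and $1$ otherwise. The **arities** of $\mathsf{Suc},\mathsf K,\mathsf S,\mathsf R,\mathsf E$ are $1,2,3,3,2$. Abstraction is defined from $\mathsf K$ and $\mathsf S$, and we identify numbers with numerals.

By $\mathrm{HA}^\omega$ we mean intensional finite-type arithmetic, the system I-HA$^\omega$ of [15]. The theory T is its quantifier-free part. The equality functionals $\mathsf E$ only strengthen the adversary in our completeness proof.

The **hereditarily recursive operations** form a model of T. Here $\mathrm{HRO}_0=\mathbb N$, and $\mathrm{HRO}_{\sigma\to\tau}$ consists of the indices $e$ such that $\{e\}(a)$ is defined and lies in $\mathrm{HRO}_\tau$ for all $a\in\mathrm{HRO}_\sigma$. Equality is equality of numbers.

We fix the indices of the constants as follows. The recursion theorem and a one-one s-m-n function give a one-one recursive function $[c,i,a_1,\dots,a_k]$, for $c$ a constant of arity greater than $k$, such that

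$$\{[c,i,a_1,\dots,a_k]\}(a)\simeq\begin{cases}[c,i,a_1,\dots,a_k,a]&\text{if $k+1$ is less than the arity of $c$,}\\ \{i\}(c,a_1,\dots,a_k,a)&\text{otherwise.}\end{cases}$$

We allow $c$ to be one of the additional constants of Section 4. A constant $c\neq0$ of T denotes $[c,i_0]$, where $i_0$ is a fixed program carrying out the defining equations.

### 2.2 The translation

The language of HA has symbols for all primitive recursive functions, so primitive recursive predicates are atomic. The translation assigns to each formula $A$ a formula $A^D=\exists x\forall y\,A_D(x,y)$, where $x,y$ are tuples and $A_D$ is quantifier-free. Atomic formulas are unchanged. If $B^D=\exists u\forall v\,B_D(u,v)$, then

$$\begin{aligned}
(A\wedge B)^D&=\exists x,u\,\forall y,v\,(A_D\wedge B_D),\\
(A\vee B)^D&=\exists n,x,u\,\forall y,v\,\big((n=0\to A_D)\wedge(n\ne0\to B_D)\big),\\
(A\to B)^D&=\exists U,Y\,\forall x,v\,\big(A_D(x,Yxv)\to B_D(Ux,v)\big),\\
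(\exists zA)^D&=\exists z,x\,\forall y\,A_D,\\
(\forall zA)^D&=\exists X\,\forall z,y\,A_D(Xz,y).
\end{aligned}$$

We call $x$ the **witness** and $y$ the **challenge**. Negation abbreviates implication of $\bot$, which is $0=1$.

A sentence $A$ is **provably interpretable** if T proves $A_D(t,y)$ for some closed terms $t$. It is **interpretable** if $\forall y\,A_D(t,y)$ is true in HRO for some closed terms $t$ of T. The first property implies the second.

Consider the following schemata in all types, with $A_0$ quantifier-free:

- AC: $\forall x\exists y\,A(x,y)\to\exists Y\forall x\,A(x,Yx)$;
- IP: $(\forall xA_0\to\exists yB)\to\exists y(\forall xA_0\to B)$, with $y$ not free in $A_0$;
- M: $\neg\forall xA_0\to\exists x\neg A_0$.

**Fact 2.1** (Soundness; [4], and Section 3.5 of [15]). *Every sentence provable in $\mathrm{HA}^\omega+\mathrm{AC}+\mathrm{IP}+\mathrm M$ is provably interpretable.*

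In particular, if HA proves $A\to B$ and $A$ is interpretable, then so is $B$.

### 2.3 Main theorem

**Theorem 2.2** *There is a primitive recursive predicate $\alpha(i,x,y)$ with the following property. Let $\varphi^*$ result from a propositional formula $\varphi$ by replacing each variable $p_i$ with $\exists x\forall y\,\alpha(i,x,y)$. Then, for every $\varphi$, the following are equivalent:*

*(i) $\varphi$ is provable in **Int**;*

*(ii) every instance of $\varphi$ by arithmetical sentences is provably interpretable;*

*(iii) $\varphi^*$ is provable in $\mathrm{HA}^\omega+\mathrm{AC}+\mathrm{IP}+\mathrm M$;*

*(iv) $\varphi^*$ is interpretable.*

**Proof.** Clause (i) implies (iii) trivially, and implies (ii) by Fact 2.1. Each of (ii) and (iii) implies (iv), the latter again by Fact 2.1. The implication from (iv) to (i) occupies Sections 3–5. □

Neither $\Sigma_1$ nor $\Pi_1$ sentences could replace the $\Sigma_2$ sentences here, since both classes obey $\neg\neg p\to p$ in the presence of M.

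## 3 Standardization

A **letter** is a propositional variable or $\bot$. A **clause** is a formula of one of the forms

$$\text{(I)}\ \ P\wedge Q\to R,\qquad\text{(II)}\ \ P\to Q\vee R,\qquad\text{(III)}\ \ (P\to Q)\to R,$$

where $P,Q,R$ are letters. A sequent $\Gamma\Rightarrow W$ is **standard** if $\Gamma$ is a nonempty finite set of clauses and $W$ is a letter. A **countermodel** for it is a finite rooted Kripke model whose root forces $\Gamma$ and does not force $W$. In each of our models, only finitely many variables are forced anywhere.

The next lemma is a familiar normal form, used in the same role in Section 5 of [6].

**Lemma 3.1** *If **Int** does not prove $\varphi$, then there is a standard sequent $\Gamma\Rightarrow W$ that has a countermodel and is such that **Int** proves $\varphi\to(\bigwedge\Gamma\to W)$.*

**Proof.** Give each subformula $A$ of $\varphi$ a name $\hat A$. A letter is its own name, and the other subformulas get distinct new variables. Let $\Gamma$ contain $\bot\wedge\bot\to\bot$ and the following clauses for each compound subformula $C$:

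- for $C=A\wedge B$: $\ \hat A\wedge\hat B\to\hat C$, $\ \hat C\wedge\hat C\to\hat A$, $\ \hat C\wedge\hat C\to\hat B$;
- for $C=A\vee B$: $\ \hat C\to\hat A\vee\hat B$, $\ \hat A\wedge\hat A\to\hat C$, $\ \hat B\wedge\hat B\to\hat C$;
- for $C=A\to B$: $\ \hat C\wedge\hat A\to\hat B$, $\ (\hat A\to\hat B)\to\hat C$.

Put $W=\hat\varphi$. By induction on $C$, the set $\Gamma$ proves $C\leftrightarrow\hat C$. This gives the required implication.

Take a finite rooted model refuting $\varphi$, and let each $\hat C$ be forced exactly where $C$ is. The result is a countermodel. □

## 4 Terms playing against oracles

Add to T **oracle constants** $\mathsf O_1,\mathsf O_2,\dots$, each of arity 3 and type

$$(0\to0)\to(0\to0\to0)\to0\to0.$$

A **value** is a numeral, or a constant applied to fewer values than its arity. An **item** is a triple $d=(j,f,g)$, where $f$ and $g$ are values of types $0\to0$ and $0\to0\to0$. Items are compared as syntactic objects.

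Closed terms are **evaluated** as follows. A value evaluates to itself. To evaluate any other term $ab$, evaluate $a$ and then $b$, obtaining values $u$ and $v$. If $uv$ is a value, it is the result. Otherwise $uv$ is a constant with all its arguments, and there are two cases.

- If the constant belongs to T, evaluate the right side of the applicable defining equation. For $\mathsf E$, the two values are compared syntactically.
- If $uv$ is $\mathsf O_jfgz$, issue the **query** $(d,z)$, where $d=(j,f,g)$. The result is the number received as an answer. We say that $d$ has been **queried**.

A **run** of a term is its evaluation under some sequence of answers. The answers are arbitrary and need not be consistent with each other.

For $d=(j,f,g)$, write $d'\prec d$ if $d'$ is queried in some run of $fx$ or $gxy$, for some numbers $x,y$.

**Lemma 4.1** *Every run of a closed term is finite, and $\prec$ is well-founded.*

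**Proof.** We use Tait's method [14]. Let $\mathcal W$ be the set of items from which no infinite $\prec$-descending sequence starts. Define two notions by recursion on types.

- A closed term is *safe* if each of its runs is finite, queries only members of $\mathcal W$, and ends in a good value.
- Numerals are *good*. A value $u$ of type $\sigma\to\tau$ is *good* if $uv$ is safe for every good value $v$ of type $\sigma$.

Good values are safe, and an application of one safe term to another is safe. To show that a constant is good, it suffices to show that applying it to a full list of good values gives a safe term.

This is immediate for $\mathsf{Suc},\mathsf K,\mathsf E$. For $\mathsf S$ it follows from closure under application, and for $\mathsf R$ by induction on the numerical argument. For $\mathsf O_j$, let $f,g$ be good. All terms $fx$ and $gxy$ are then safe, so every $\prec$-predecessor of $(j,f,g)$ lies in $\mathcal W$. Hence $(j,f,g)\in\mathcal W$, and $\mathsf O_jfgz$ is safe.

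Thus all closed terms are safe. In particular all values are good, and the argument just given puts every item in $\mathcal W$. □

Let $\rho(d)$ be the ordinal **rank** of $d$ under $\prec$. We will not need to compute it.

**Lemma 4.2** *Let $L$ be a finite set of items and $\Omega:L\times\mathbb N\to\mathbb N$ a recursive function. The oracle constants can be interpreted in HRO so that:*

*(a) $\mathsf O_jfgz$ denotes $\Omega(d,z)$ whenever $d=(j,f,g)\in L$;*

*(b) if a run of a closed term queries only members of $L$ and is answered according to $\Omega$, then the term and the result of the run have the same denotation.*

**Proof.** For an index $i$, assign a number $|v|_i$ to each value $v$. A numeral gets its own number. The value $cv_1\dots v_k$ gets $[c,i',|v_1|_i,\dots,|v_k|_i]$, where $i'=i$ for oracle constants and $i'=i_0$ otherwise. This assignment is recursive uniformly in $i$, and is one-one on the values of each type.

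By the recursion theorem, choose $i$ so that

$$\{i\}(\mathsf O_j,a,b,z)=\begin{cases}\Omega(d,z)&\text{if $d=(j,f,g)\in L$, $a=|f|_i$ and $b=|g|_i$,}\\0&\text{if there is no such $d$.}\end{cases}$$

Let $\mathsf O_j$ denote $[\mathsf O_j,i]$. This belongs to HRO because the displayed function is total. Every value $v$ now denotes $|v|_i$, which gives (a).

For (b), each evaluation step preserves denotations. This holds for oracle steps by (a), for $\mathsf E$ by injectivity, and for the other constants by their defining equations. □

## 5 Main lemma

**Lemma 5.1** *There is a primitive recursive $\alpha$ such that $(\bigwedge\Gamma\to W)^*$ is not interpretable for any standard sequent $\Gamma\Rightarrow W$ that has a countermodel.*

This lemma completes the proof of Theorem 2.2. If **Int** does not prove $\varphi$, take $\Gamma\Rightarrow W$ from Lemma 3.1. HA proves $\varphi^*\to(\bigwedge\Gamma\to W)^*$, and the consequent is not interpretable. Hence neither is $\varphi^*$.

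The rest of this section proves the lemma. We write $\alpha_P(x,y)$ for $\alpha(i,x,y)$ when $P=p_i$. We let $\alpha_\bot$ be identically false, and read the letter $\bot$ as $\exists x\forall y\,\alpha_\bot(x,y)$. This is equivalent to $0=1$ in HA, so the change does not affect interpretability.

### 5.1 Terminology and notation

A **task** consists of:

- a standard sequent $\Gamma\Rightarrow W$ with a countermodel, its clauses of form (III) being listed as $(P_j\to Q_j)\to R_j$ for $1\le j\le k$;
- closed terms $t$, $b$ and $f_j,g_j,z_j$ for $1\le j\le k$, containing no oracle constants other than $\mathsf O_1,\dots,\mathsf O_k$.

The types are such that, for numbers $s,y$, the terms $ts$, $bsy$ and $\mathsf O_j(f_jsy)(g_jsy)(z_jsy)$ have type $0$. Tasks can be effectively enumerated.

The counterstrategy $\mathcal E$ is an algorithm that handles all tasks in turn, devoting one **epoch** to each. It works in **ticks** $1,2,3,\dots$, performing one elementary step per tick, and it can read the clock. To **wait past** $n$ is to idle until the clock exceeds $n$.

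At any tick, $\mathcal E$ may **open a visit** to a world of the current countermodel. The visit is named by the number of that tick, and is said to **force** the letters forced at that world. Visits are later **closed**, always newest first. A visit is **open at** $m$ if it was opened at a tick $\le m$ and was not closed at any tick $\le m$. The record of openings and closings is never erased.

We define the counterinterpretation from this record:

$$\alpha_P(x,y)\iff x\text{ is a visit that forces $P$ and is not closed at any tick}\le y.$$

The right side depends only on the first $\max(x,y)$ ticks. So $\alpha$ is primitive recursive, and $\mathcal E$ can evaluate $\alpha_P(x,y)$ from its own record once that many ticks have passed. Two consequences of the definition will be used repeatedly.

**(A)** If $x$ is open at $m$ and forces $P$, then $\alpha_P(x,y)$ for all $y\le m$.

**(B)** If $x\le m$ and $\alpha_P(x,m)$, then $x$ is open at $m$ and forces $P$.

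During an epoch, $\mathcal E$ keeps a **ledger** consisting of two finite partial functions on items.

- The **token** $\mathrm{tok}(d)$ of $d=(j,f,g)$ is either $0$ or a visit forcing $R_j$. It is the witness for $R_j$ offered in exchange for $f,g$. Note that $0$ is not a visit.
- The **receipt** $\mathrm{rec}(d)$ is a pair $(x,y)$, intended to show that $f,g$ is not a correct witness for $P_j\to Q_j$.

An item is **overdue** if it has a token, the token is not a currently open visit, and it has no receipt. Fix a primitive recursive coding $\langle\cdot,\cdot,\cdot\rangle$ of triples, with projections $\pi_0,\pi_1,\pi_2$.

### 5.2 The counterstrategy $\mathcal E$

For each task, $\mathcal E$ performs EPOCH. All queries arising in evaluations are handled by QUERY.

**PROCEDURE** EPOCH:

1. Start with an empty ledger, and open a visit $s$ to the root.
2. Evaluate $ts$ and wait past the result. Let $y$ be the current tick.
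3. For each $j$, evaluate $\mathsf O_j(f_jsy)(g_jsy)(z_jsy)$.
4. Evaluate $bsy$, wait past the result, and close $s$.

**PROCEDURE** QUERY$(d,z)$, where $d=(j,f,g)$:

1. If $d$ has no token and some open visit forces $R_j$, let $\mathrm{tok}(d)$ be the oldest such visit. If $d$ has no token and there is no such visit, put $\mathrm{tok}(d)=0$ and call SETTLE$(\{d\})$.
2. Wait past $z$.
3. If $\alpha_{R_j}(\mathrm{tok}(d),z)$, answer $\langle\mathrm{tok}(d),0,0\rangle$. Otherwise, if $d$ has a receipt $(x,y)$, answer $\langle\mathrm{tok}(d),x,y\rangle$. Otherwise **abort** the current attempt of the unfinished call of SETTLE whose set contains $d$.

**PROCEDURE** SETTLE$(D)$, where $D$ is a finite set of overdue items:

Save the ledger. Go through the linear orderings of $D$, making one **attempt** for each. An attempt consists in calling TEST on the members of $D$ in that order.

- If the attempt is completed, return.
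- If it is aborted, abandon all calls and evaluations started in it, and close those visits opened in it that are still open. Then restore the saved ledger and go to the next ordering.

If no ordering remains, idle forever.

**PROCEDURE** TEST$(d)$, where $d=(j,f,g)$:

1. Let $w$ be the world of the newest open visit. Choose $v\ge w$ that forces $P_j$ and does not force $Q_j$. Open a visit $x$ to $v$.
2. Evaluate $fx$ and wait past the result. Let $y$ be the current tick.
3. Evaluate $gxy$ and wait past the result.
4. Put $\mathrm{rec}(d)=(x,y)$ and close $x$.
5. Call SETTLE on the set of all items whose token is $x$.

### 5.3 Every epoch ends

We first check that the instructions can be carried out.

**Claim 5.2** *The following hold throughout an epoch.*

*(a) The worlds of the open visits, from oldest to newest, form a nondecreasing chain.*

*(b) A call of QUERY, SETTLE or TEST that returns leaves the open visits as it found them, and only extends the ledger.*

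*(c) In Step 1 of TEST, a suitable $v$ exists.*

*(d) When Step 3 of QUERY orders an abort, $d$ belongs to the set of exactly one unfinished call of SETTLE.*

**Proof.** We argue by induction on time. Clause (a) follows from the choice of $v$.

An abort restores the ledger, the open visits and the unfinished calls to their state at the beginning of the aborted attempt. Apart from such restorations, an item becomes overdue only in Step 1 of QUERY or Step 4 of TEST. It is then passed at once to SETTLE, and this is the only way an item is passed to SETTLE.

Consequently the sets of unfinished calls are disjoint, and a receipt is written only for an item that has none. Tokens, too, are written only for items that have none. Since TEST closes the visit it opens, (b) follows.

A call SETTLE$(D)$ returns only when all members of $D$ have receipts. So whenever Step 3 of QUERY is performed, every overdue item belongs to an unfinished call. If that step orders an abort, then $d$ has no receipt, and by (A) its token is not open. Thus $d$ is overdue, which gives (d).

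For (c), consider a call SETTLE$(D)$ and an item $d=(j,f,g)\in D$. We claim that no visit open at the time of the call forces $R_j$. If the call comes from QUERY, this is the condition under which it is made. If it comes from TEST, the visit just closed was the oldest open visit forcing $R_j$, so the remaining ones do not force it.

By (b), the same visits are open when this call invokes TEST$(d)$. Hence $w$ does not force $R_j$. As $w$ forces $(P_j\to Q_j)\to R_j$, it does not force $P_j\to Q_j$, and $v$ exists. □

Say that a call **ends** if it returns or is abandoned after finitely many ticks.

**Claim 5.3** *Every call of TEST$(d)$ ends, and every item queried during it, including in nested calls, has rank less than $\rho(d)$. Every call of SETTLE ends.*

**Proof.** Suppose first that the assertion about TEST holds for all members of a finite set $D$. We show that any call SETTLE$(D)$ ends.

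Each attempt takes finitely many ticks, and there are finitely many orderings. So it suffices to find an ordering whose attempt is not the target of an abort. Take one in which ranks are nondecreasing. While TEST$(d)$ runs in that attempt, only items of rank less than $\rho(d)$ are queried. All members of $D$ of such ranks already have receipts, so no abort is directed at this call. The attempt is therefore completed, unless an enclosing attempt is aborted, in which case the call is abandoned. Also, every item queried during SETTLE$(D)$ has rank less than that of some member of $D$.

Now we prove the assertion about TEST$(d)$ by induction on $\rho(d)$. By Lemma 4.1, the evaluations in Steps 2 and 3 issue finitely many queries, whatever the answers. Each concerns an item $d'\prec d$ and causes at most one call SETTLE$(\{d'\})$. By the induction hypothesis and the preceding paragraph, these calls end and query only items of rank less than $\rho(d)$.

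An item with token $x$ received that token when it was queried during Steps 2 and 3. Its rank is therefore less than $\rho(d)$. So the same argument applies to the call in Step 5. □

The evaluations performed directly by EPOCH issue finitely many queries, and they lie inside no attempt. By Claims 5.2 and 5.3, every epoch is completed, with all its visits closed. Hence $\mathcal E$ reaches every task.

### 5.4 From the ledger to functionals

Fix an epoch, and let $L$ be the set of items having a token in its final ledger. For $d=(j,f,g)\in L$, define

$$\Omega(d,z)=\begin{cases}\langle\mathrm{tok}(d),x,y\rangle&\text{if $\alpha_{R_j}(\mathrm{tok}(d),z)$ fails and $\mathrm{rec}(d)=(x,y)$,}\\ \langle\mathrm{tok}(d),0,0\rangle&\text{otherwise,}\end{cases}$$

using the final ledger. Interpret the oracle constants in HRO by Lemma 4.2.

An evaluation **survives** if it is not started inside an attempt that is eventually aborted.

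**Claim 5.4** *The result of a surviving evaluation has the same denotation as the evaluated term. If $\mathrm{rec}(d)=(x,y)$ in the final ledger, where $d=(j,f,g)$, then in HRO*

$$\alpha_{P_j}(x,gxy)\ \text{ is true and }\ \alpha_{Q_j}(fx,y)\ \text{ is false.}$$

**Proof.** Consider a ledger entry present when a query of a surviving evaluation is answered. Suppose it is later erased. Then it was written in an attempt that began before this answer and is aborted after it. An evaluation started before an attempt is suspended throughout that attempt. So our evaluation was started inside the attempt, contrary to its survival.

All entries used to answer a surviving evaluation therefore belong to the final ledger, and the answers agree with $\Omega$. Lemma 4.2(b) gives the first assertion.

A receipt in the final ledger was written by a call of TEST lying in no aborted attempt. Both evaluations of that call survive, so their results are the denotations of $fx$ and $gxy$.

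The visit $x$ forces $P_j$ and was kept open past $gxy$. By (A), $\alpha_{P_j}(x,gxy)$ holds.

At tick $y$, the newest open visit was $x$, which does not force $Q_j$. By Claim 5.2(a), no visit open at $y$ forces $Q_j$. Since $fx\le y$, (B) shows that $\alpha_{Q_j}(fx,y)$ fails. □

### 5.5 Defeating an alleged interpretation

Let $\Gamma\Rightarrow W$ have a countermodel. Write the translation of $(\bigwedge\Gamma)^*$ as $\exists c\forall q\,\Gamma_D(c,q)$. Suppose, for a contradiction, that closed terms $U,Y$ of T satisfy in HRO

$$\forall c,y\ \big(\Gamma_D(c,Ycy)\to\alpha_W(Uc,y)\big).\tag{1}$$

We define a tuple $c(s)$ of witnesses for the clauses, with a numerical parameter $s$. In each case we display the matrix that results from inserting the witnesses.

*Form (I).* A challenge consists of numbers $x_1,x_2,z$. Put $m=\max(s,x_1,x_2,z)$, and choose the witnesses so that the matrix reads

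$$\alpha_P(x_1,m)\wedge\alpha_Q(x_2,m)\to\alpha_R(\max(x_1,x_2),z).\tag{2}$$

*Form (II).* A challenge consists of numbers $x,z_1,z_2$. Put $m=\max(s,x,z_1,z_2)$. Select the left disjunct exactly when $\alpha_Q(x,x)$ holds, and use $x$ as the witness for either disjunct. The matrix is equivalent to

$$\alpha_P(x,m)\to\big(\alpha_Q(x,x)\to\alpha_Q(x,z_1)\big)\wedge\big(\neg\alpha_Q(x,x)\to\alpha_R(x,z_2)\big).\tag{3}$$

*Form (III), the $j$th clause.* A challenge consists of $f,g,z$. Offer $\pi_0(\mathsf O_jfg0)$ as the witness for $R_j$. Challenge $f,g$ with $x'=\pi_1(\mathsf O_jfgz)$ and $y'=\pi_2(\mathsf O_jfgz)$. The matrix reads

$$\big(\alpha_{P_j}(x',gx'y')\to\alpha_{Q_j}(fx',y')\big)\to\alpha_{R_j}(\pi_0(\mathsf O_jfg0),z).\tag{4}$$

As $\alpha$ is primitive recursive, all these witnesses are given by terms of T with oracle constants.

Now form a task from our sequent and its countermodel, with the following terms:

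- $t=\lambda s.\,Uc(s)$;
- $f_jsy$, $g_jsy$, $z_jsy$ are the components of $Yc(s)y$ that challenge the $j$th clause of form (III);
- $bsy$ is the maximum of $0$ and the components of $Yc(s)y$ that challenge clauses of forms (I) and (II).

Consider the epoch devoted to this task. Let $s,y$ be the numbers from its Steps 1 and 2, and interpret the oracle constants as in Subsection 5.4. The evaluations performed directly by EPOCH survive, so Claim 5.4 applies to them. We show that (1) fails at $c(s),y$.

*The consequent is false.* At tick $y$ the only open visit is $s$, which does not force $W$. Since $ts\le y$, (B) shows that $\alpha_W(Uc(s),y)$ fails.

*The clauses of forms (I) and (II) meet their challenges.* In both cases $s\le m\le\max(s,bsy)$. By Step 4 of EPOCH, the tick $m$ belongs to this epoch. So the visits open at $m$ are visits to worlds of our countermodel.

Assume the antecedent of (2). By (B), the visits $x_1,x_2$ are open at $m$ and force $P,Q$ respectively. By Claim 5.2(a), the newer one, $\max(x_1,x_2)$, forces both letters and hence forces $R$. Now (A) gives the consequent of (2).

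Assume the antecedent of (3). Then $x$ is open at $m$ and forces $P$, so it forces $Q$ or $R$. If it forces $Q$, both $\alpha_Q(x,x)$ and $\alpha_Q(x,z_1)$ hold by (A). Otherwise $\alpha_Q(x,x)$ fails, while $\alpha_R(x,z_2)$ holds by (A). Either way (3) is true.

*The clauses of form (III) meet their challenges.* In Step 3 of EPOCH, the challenge to the $j$th clause is evaluated to values $f,g,z$ with the same denotations. The query $(d,z)$, where $d=(j,f,g)$, is then issued and answered. Hence $d\in L$, and $\pi_0(\mathsf O_jfg0)=\mathrm{tok}(d)$ by Lemma 4.2(a).

If $\alpha_{R_j}(\mathrm{tok}(d),z)$ holds, then (4) is true. Otherwise, since the query was answered, $d$ has a receipt, and this receipt is $(x',y')$. By Claim 5.4 the antecedent of (4) is false, so (4) is again true.

Thus $\Gamma_D(c(s),Yc(s)y)$ is true and $\alpha_W(Uc(s),y)$ is false. This contradicts (1), and proves Lemma 5.1 and Theorem 2.2. □

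## 6 From intensional to extensional functionals

The ledger may give different tokens to items that compute the same functions. We now show that no proof of Theorem 2.2 could avoid depending on intensionality.

The weakly extensional system WE-HA$^\omega$ omits $\mathsf E$ and defines higher-type equality pointwise. It has the rule

$$\text{from }\ A_0\to a=b\ \text{ infer }\ A_0\to r[a]=r[b],$$

with $A_0$ quantifier-free. Fact 2.1 also holds for this system and the corresponding variant of T ([15], Section 3.5).

Let $J$ be the formula

$$\bigwedge_{i\ne k}\neg(p_i\wedge p_k)\ \wedge\bigwedge_{\{i,j,k\}=\{1,2,3\}}(\neg p_i\to p_j\vee p_k)\ \ \to\ \ p_1\vee p_2\vee p_3,$$

with all indices in $\{1,2,3\}$. Formulas of this kind are familiar from realizability [10]. **Int** does not prove $J$: it fails at a root with three leaves, the $i$th leaf forcing only $p_i$.

**Proposition 6.1** *Every instance of $J$ by $\Sigma_2$ sentences is provable in $\text{WE-HA}^\omega+\mathrm{AC}+\mathrm{IP}+\mathrm M$. Hence it is provably interpretable in weakly extensional T.*

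The proof applies a functional to the limit of a process that may or may not halt. This device is borrowed from Escardó's search over the one-point compactification of $\mathbb N$ [3].

**Proof.** Let $p_i$ stand for $\exists x\forall y\,\beta_i(x,y)$, with $\beta_i$ primitive recursive. Say that $y$ *$i$-refutes* $x$ if $\neg\beta_i(x,y)$. A function $G$ *refutes* $p_i$ if $Gx$ $i$-refutes $x$ for all $x$. This is a universal condition, and it implies $\neg p_i$.

Argue in the theory, assuming the antecedent of $J$. By M and AC, for $i\ne k$ there is a function $c_{ik}$ such that $c_{ik}(x,u)$ either $i$-refutes $x$ or $k$-refutes $u$. By IP and AC there are functionals $F_i$, with values in $\{1,2,3\}\setminus\{i\}$, such that

$$\text{if $G$ refutes $p_i$, then $p_{F_iG}$ holds.}\tag{5}$$

Let $\{i,k\}=\{2,3\}$. An *$i$-table* is a finite function assigning an $i$-refutation to each number in its domain. For a finite function $\tau$, let $H_i[\tau,x]$ agree with $\tau$ on its domain and with $\lambda x'.\,c_{ik}(x',x)$ elsewhere.

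Suppose $\tau$ is an $i$-table and $F_i(H_i[\tau,x])\ne k$. If $\forall y\,\beta_k(x,y)$ held, then $H_i[\tau,x]$ would refute $p_i$. By (5), $p_1$ would hold together with $p_k$, which is impossible. So M and AC give a function $r_k(\tau,x)$ that $k$-refutes $x$ under these decidable conditions.

Fix a number $u$. Starting with empty $\tau_2,\tau_3$, treat the pairs $(x,k)$ in the order $(0,2),(0,3),(1,2),(1,3),\dots$. With $i=5-k$, proceed as follows.

1. If $c_{k1}(x,u)$ $k$-refutes $x$, enter it as $\tau_k(x)$.
2. Otherwise, if $F_i(H_i[\tau_i,x])\ne k$, enter $r_k(\tau_i,x)$ as $\tau_k(x)$.
3. Otherwise halt. Let $G_i=H_i[\tau_i,x]$, and let $G_k$ be $\tau_k$ extended by zeros.

If the process never halts, let $G_2,G_3$ be the unions of the respective tables. In either case, $G_2x$ and $G_3x$ are determined by the first $2x+2$ steps. So $G_2,G_3$ are given by terms in $u$ and the functionals introduced above.

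Halting at a given step is a quantifier-free condition. WE-HA$^\omega$ proves, without our assumptions, that it implies the pointwise equality $G_i=H_i[\tau_i,x]$ for the data of that step. By the extensionality rule, it implies $F_iG_i=k\ne1$.

Let $\theta(u)$ be the quantifier-free formula $F_2G_2=1\wedge F_3G_3=1$. If $\theta(u)$ holds, the process never halts. By induction, each $\tau_k$ is always a $k$-table. So $G_2$ refutes $p_2$, and (5) gives $p_1$.

Conversely, suppose $\forall y\,\beta_1(u,y)$. Then the first instruction always applies, and $G_2,G_3$ refute $p_2,p_3$. By (5), both $F_2G_2$ and $F_3G_3$ must equal $1$. Hence $p_1\leftrightarrow\exists u\,\theta(u)$.

By symmetry, each $p_i$ is equivalent to an existential formula with a quantifier-free matrix. The antecedent of $J$ implies $\neg\neg(p_1\vee p_2\vee p_3)$, so M yields $p_1\vee p_2\vee p_3$. □

Combining this with Theorem 2.2 separates the two variants of the interpretation.

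**Corollary 6.2** *The sentence $J^*$, a propositional combination of three $\Sigma_2$ sentences, is provably interpretable in weakly extensional T. No term of T interprets it in HRO.*

The proof of Proposition 6.1 enumerates all possible witnesses for each $p_i$, so it does not apply to sentences whose witnesses have higher types. The propositional logic of the weakly extensional variant, over all arithmetical sentences, is therefore not determined by our results.

## References

[1] R. N. Almeida and S. B. Knudstorp. Medvedev logic is undecidable. arXiv:2609.13359, 2026.

[2] D. H. J. de Jongh. The maximality of the intuitionistic predicate calculus with respect to Heyting's arithmetic (abstract). *Journal of Symbolic Logic* 35 (1970), 606.

[3] M. H. Escardó. Infinite sets that satisfy the principle of omniscience in any variety of constructive mathematics. *Journal of Symbolic Logic* 78 (2013), 764–784.

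[4] K. Gödel. Über eine bisher noch nicht benützte Erweiterung des finiten Standpunktes. *Dialectica* 12 (1958), 280–287.

[5] N. D. Goodman. Relativized realizability in intuitionistic arithmetic of all finite types. *Journal of Symbolic Logic* 43 (1978), 23–44.

[6] G. Japaridze. The logic of interactive Turing reduction. *Journal of Symbolic Logic* 72 (2007), 243–276.

[7] G. Japaridze. The intuitionistic fragment of computability logic at the propositional level. *Annals of Pure and Applied Logic* 147 (2007), 187–227.

[8] H. Läuchli. An abstract notion of realizability for which intuitionistic predicate calculus is complete. In *Intuitionism and Proof Theory*, North-Holland, 1970, 227–234.

[9] P. Pawlowski. Medvedev logic is not decidable. It is $\Pi^0_1$-complete. Who would have guessed? arXiv:2609.11576, 2026.

[10] V. Plisko. A survey of propositional realizability logic. *Bulletin of Symbolic Logic* 15 (2009), 1–42.

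[11] G. F. Rose. Propositional calculus and realizability. *Transactions of the American Mathematical Society* 75 (1953), 1–19.

[12] C. Smoryński. Applications of Kripke models. Chapter V of [15].

[13] R. M. Solovay. Provability interpretations of modal logic. *Israel Journal of Mathematics* 25 (1976), 287–304.

[14] W. W. Tait. Intensional interpretations of functionals of finite type I. *Journal of Symbolic Logic* 32 (1967), 198–212.

[15] A. S. Troelstra (ed.). *Metamathematical Investigation of Intuitionistic Arithmetic and Analysis*. Lecture Notes in Mathematics 344, Springer, 1973.
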